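\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\std}{{\operatorname{std}}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Overtwisted surgeries on fillable Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contact $(+1)$-surgery on a loose Legendrian sphere is overtwisted. Avdek, Li and Zhou asked whether the surgery is always tight when the sphere has an exact Lagrangian filling, as happens for oriented fillings in dimension $3$. We show that the answer is no in every dimension $2n+1\geq 5$, using a local criterion for overtwistedness which is compatible with fillability. We also show that the answer is yes when the filling is a spin rational homology ball.
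\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Contact $(+1)$-surgery is the operation inverse to attaching a critical Weinstein handle. From a contact manifold $Y$ of dimension $2n+1$ and a parametrized Legendrian sphere $\Lambda\sse Y$ it produces a contact manifold $Y_+(\Lambda)$. A model is given in Section \ref{sec:defs}. The operation can destroy tightness, and a basic problem is to tell from $\Lambda$ when it does. Unless stated otherwise $n\geq 2$, and overtwistedness is meant in the sense of \cite{BEM}. Our results hold for every parametrization of $\Lambda$.

Two extreme cases are understood. If $\Lambda$ is loose \cite{loose}, then $Y_+(\Lambda)$ is overtwisted, by a theorem of Casals, Murphy and Presas \cite{CMP}. If $\Lambda\sse S^{2n+1}_\std$ bounds a Lagrangian disk in the ball, then the complement of a neighborhood of the disk fills $S^{2n+1}_+(\Lambda)$, which is therefore tight.

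Other exact Lagrangian fillings also prevent $\Lambda$ from being loose, but they do not give a filling of the surgery. In fact Avdek, Li and Zhou \cite{ALZ} proved that $S^{2n+1}_+(\Lambda)$ has vanishing contact homology whenever the Thurston--Bennequin number of $\Lambda$ differs from that of the unknot. In dimension $3$, surgery on a knot with an oriented exact filling is nevertheless tight, by Lisca and Stipsicz \cite{LS}. They therefore asked \cite[Question 1.4]{ALZ} whether, for $n\geq2$, surgery on a Lagrangian fillable sphere in $S^{2n+1}_\std$ is always tight. We answer this question.

\begin{thm}\label{thm:intro}
For every $n\geq 2$ there is a Legendrian sphere $\Lambda\sse S^{2n+1}_\std$ with an exact Lagrangian filling, such that $S^{2n+1}_+(\Lambda)$ is overtwisted. The filling has Maslov class zero and is diffeomorphic to the complement of a ball in $S^1\times S^n$.
\end{thm}

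For spin fillings, some rational homology is needed for this to happen.

\begin{thm}\label{thm:tight}
If a Legendrian sphere $\Lambda\sse S^{2n+1}_\std$ has an exact Lagrangian filling which is a spin rational homology ball, then $S^{2n+1}_+(\Lambda)$ is tight.
\end{thm}

Such fillings need not be disks: for $n=2$ every punctured rational homology sphere occurs \cite[Theorem 4.7]{EGL}.

Overtwistedness in Theorem \ref{thm:intro} comes from a local model. Give $\R^{2n+1}_\std$ the contact form $dz-\sum y_i\,dx_i$. Let $W$ be the Legendrian with front $\{z^2=x_1^3\}$, and let $Q$ be the fiber of the front projection over the point
\[
q=\{x=(1,0,\dots,0),\ z=0\}.
\]
Thus $q$ lies between the two sheets of the cusp. A \emph{clasp} for $\Lambda\sse Y$ is an open set $U\sse Y$ such that $(U,U\cap\Lambda)$ is contactomorphic to $(\R^{2n+1}_\std,W\cup Q)$.

Theorem \ref{thm:intro} is assembled from three propositions. The first locates an unknot in the surgered manifold. In a standard neighborhood of $\Lambda$, call the $1$-jet of a function $h:\Lambda\to\R$ a \emph{tilted push-off} if $0$ is a regular value of $h$ and $h^{-1}(0)$ is isotopic to the equator.

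\begin{prop}\label{prop:unknot}
Every tilted push-off of $\Lambda$ is a standard Legendrian unknot in $Y_+(\Lambda)$.
\end{prop}

\begin{prop}\label{prop:loose}
If $\Lambda$ has a clasp, then some tilted push-off of $\Lambda$ is loose in $Y_+(\Lambda)$.
\end{prop}

The proof of Proposition \ref{prop:loose} has a parallel in Murphy's work on arboreal links \cite{arb}, from which we take Lemma \ref{lem:arc}. She observed that the 2-out-of-6 property has a geometric form. If in a chain of maps $f,g,h$ the composites $gf$ and $hg$ are inverted, they appear as the two cusps of a zig-zag in a two-dimensional slice of the front. Other cells which pass through the resulting loose chart can be removed if they obey an $h$-principle. In her setting the composites are inverted by puncturing cells. Here the analogue is the chain
\[
0\overset{f}{\to}a\overset{g}{\to}b\overset{h}{\to}c,
\]
where $a,b,c$ are the stalks on one side of a cusp, between its sheets, and on the other side. The cusp inverts $hg$. Surgery along $Q$ acts as a puncture of the base at $q$ which kills $b$, so it inverts $gf$.

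\begin{prop}\label{prop:fill}
Let $L$ be an exact filling of a Legendrian sphere in $S^{2n+1}_\std$. Then there is a Legendrian sphere with a clasp which has an exact filling diffeomorphic to $L\#(S^1\times S^n)$. If $L$ has Maslov class zero, so does the new filling.
\end{prop}

Theorem \ref{thm:tight} follows from a statement about sheaves, whose terms are recalled in Section \ref{sec:defs}.

\begin{prop}\label{prop:sheaf}
Let $\Lambda\sse\R^{2n+1}_\std\sse S^{2n+1}_\std$ be a Legendrian sphere. Suppose that over some field $k$ there is a compactly supported simple sheaf $F$ with singular support $\Lambda$ and derived endomorphisms $\Hom(F,F)\cong k$. Then $S^{2n+1}_+(\Lambda)$ is tight.
\end{prop}

A contact manifold is overtwisted exactly when its standard unknot is loose \cite{CMP}. Hence Propositions \ref{prop:unknot} and \ref{prop:loose} give the following general result. Together with Proposition \ref{prop:fill} for the standard disk, it implies Theorem \ref{thm:intro}.

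\begin{thm}\label{thm:main}
Let $\Lambda$ be a Legendrian sphere in a connected contact manifold $Y$ of dimension at least $5$. If $\Lambda$ has a clasp, then $Y_+(\Lambda)$ is overtwisted.
\end{thm}

In dimension $5$ these results settle the question for each Betti number separately. Surgery is tight for all spheres having an oriented exact filling with first Betti number $b$ if and only if $b=0$. Indeed, oriented $3$-manifolds are spin, and Proposition \ref{prop:fill} can be iterated. For larger $n$ we do not decide whether a sphere with a simply connected filling can have an overtwisted surgery.

In dimension $3$, local configurations in a front which force overtwisted $(+1)$-surgery were found by Ozbagci \cite{Oz}, Baker and Onaran \cite{BO}, and Ding, Li and Wu \cite{DLW}. These are the closest relatives of Theorem \ref{thm:main}. Remark \ref{rmk:three} explains why our argument does not apply to fillable knots.

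\subsection*{Structure of the paper}
Section \ref{sec:defs} fixes a model of the surgery and collects the facts we use about sheaves and loose Legendrians. Section \ref{sec:slides} describes Legendrian isotopies in $Y_+(\Lambda)$ and proves Proposition \ref{prop:unknot}. Section \ref{sec:tight} proves Proposition \ref{prop:sheaf} and Theorem \ref{thm:tight}. Propositions \ref{prop:loose} and \ref{prop:fill} are proved in Section \ref{sec:ot}.

\section{Background}\label{sec:defs}

\subsection{Contact $(+1)$-surgery}\label{ssec:surgery}

Write the $1$-jet space of the sphere as
\[
J=\{(\theta,p,t)\in S^n\times\R^{n+1}\times\R\ ;\ p\perp\theta\},
\]
with contact form $dt-p\cdot d\theta$. Sending $(\theta,p,t)$ to the covector $\theta$ at the point $t\theta+p$ identifies $J$ with $S^*\R^{n+1}$. Fronts of Legendrians in $J$ will be drawn in this $\R^{n+1}$. The zero section $Z$ is the fiber over the origin. For $t>0$ its Reeb push-off $Z^t$ has as front the sphere of radius $t$, cooriented outwards.

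Choose a smooth convex function $\phi:[0,\infty)\to[0,\pi]$ which is affine near $0$, has $\phi(0)=\pi$, and is positive exactly on $[0,1)$. Put $\kappa(\rho)=-\int_\rho^\infty s\phi'(s)\,ds$, so that $0\leq\kappa\leq\pi$. The lifted Dehn twist
\[
\tau(\theta,p,t)=\Big(\theta\cos\phi+\frac{p}{|p|}\sin\phi,\ \ p\cos\phi-|p|\theta\sin\phi,\ \ t+\kappa\Big),
\]
with $\phi$ and $\kappa$ evaluated at $|p|$, is a strict contactomorphism of $J$. It is the identity where $|p|\geq1$.

Let $J'$ be a second copy of $J$, with zero section $K$. Define the \emph{cores}
\[
C'=\{|p|\leq1,\ |t|\leq1\}\sse J',\qquad C=\{|p|\leq 1,\ -1\leq t\leq 1+\kappa(|p|)\}\sse J.
\]
Let $e:J'\sm C'\to J\sm C$ be the contactomorphism equal to $\tau$ where $t>1$ and to the identity elsewhere. Identify a neighborhood of $\Lambda$ in $Y$ with $(J,Z)$ and set
\[
Y_+(\Lambda)=(Y\sm C)\cup_e J'.
\]
This is the Dehn twist description of contact surgery \cite{Av}. To confirm the sign, take $n=1$. The proof of Proposition \ref{prop:unknot} shows that the $1$-jet of a height function bounds a disk in $J'$, and this curve has framing $+1$ relative to the contact framing.

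Both cores are star-shaped for the contact dilations $(\theta,p,t)\mapsto(\theta,\lambda p,\lambda t)$. So a compact set disjoint from $\Lambda$ can be pushed off $C$ by a cut-off dilation, and likewise for $K$ and $C'$. In this way we identify isotopy classes of closed Legendrians in $Y\sm\Lambda$ and in $Y_+(\Lambda)\sm K$.

\subsection{Constructible sheaves}\label{ssec:sheaves}

Let $M=\R^{n+1}$, and regard $\R^{2n+1}_\std$ as the set of covectors in $S^*M$ which are positive on $\partial_z$. A \emph{sheaf} is a bounded complex of sheaves of $k$-vector spaces with finite dimensional stalks. Sheaves on $M$ have compact support, and $\Hom$ and $\Gamma$ are derived. We write $SS(F)\sse S^*M$ for the singular support at infinity \cite{KS}. For an open set $V$ with smooth boundary, $SS(k_V)$ is the outward conormal. A sheaf whose singular support is a Legendrian submanifold is \emph{simple} if its microstalks have total dimension one. We use four standard facts.

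\begin{itemize}
\item[(S1)] A compactly supported contact isotopy of $S^*M$ induces equivalences $F\mapsto F^t$ which move singular supports by the isotopy and preserve simplicity. They fix every sheaf whose singular support misses the support of the isotopy \cite{GKS}.
\item[(S2)] If $SS(F)$ and $SS(G)$ are disjoint closed Legendrians, then $\Hom(F,G)=0$ if and only if $\Hom(G,F)=0$. Indeed, by (S1) we may take the Legendrians analytic and the sheaves constructible. The two complexes are then dual up to shift, by \cite[Proposition 5.4.14]{KS} and Verdier duality.
\item[(S3)] A non-negative isotopy gives continuation maps $F\to F^c$. If $SS(F^t)$ misses $SS(X)$ for $0\leq t<c$, then $\Hom(F^c,X)\to\Hom(F,X)$ is an isomorphism. This is a form of the microlocal Morse lemma; see \cite[Section 3]{Kuo}.
\item[(S4)] Let $L$ be an exact filling of $\Lambda$ in the symplectization of $\R^{2n+1}_\std$, which is spin and has Maslov class zero. Then there is a simple sheaf $F$ with $SS(F)=\Lambda$ and $\Hom(F,F)\cong C^*(L;k)$ \cite{JT,Li}.
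\end{itemize}

\subsection{Loose Legendrians}\label{ssec:loose}

A \emph{zig-zag slice} for a Legendrian in a cosphere bundle is a $2$-disk in the base, transverse to the front and its cusp edges, which meets the front in a single embedded arc with two cusps. At both cusps the outgoing branch must lie on the same side of the incoming branch, with respect to the coorientation. We use the following results.

\begin{itemize}
\item[(L1)] A Legendrian with a zig-zag slice has a loose chart lying over any given neighborhood of the slice \cite[Proposition 5.2]{loose}.
\item[(L2)] Formally isotopic connected loose Legendrians are Legendrian isotopic. A Legendrian can be given a zig-zag slice by a local modification which preserves its formal class \cite{loose}.
\item[(L3)] A connected contact manifold is overtwisted if and only if its standard Legendrian unknot is loose \cite[Theorem 1.1]{CMP}.
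\end{itemize}

A Legendrian with a zig-zag slice is not the singular support of a sheaf. The three strands give maps $f,g,h$ between stalks, and the cusps make $gf$ and $hg$ isomorphisms. So $f$, $g$ and $h$ are isomorphisms, and the microstalks vanish.

The next lemma is the subcritical step in the proof of \cite[Lemma 5.3]{arb}.

\begin{lemma}\label{lem:arc}
Let $\mu$ and $A'$ be disjoint closed connected Legendrians. Let $\beta$ be an embedded isotropic arc from $\mu$ to $A'$, meeting them only at its endpoints. If $\mu$ is loose in the complement of $A'$, then it has a loose chart whose closure is compact and disjoint from $A'\cup\beta$.
\end{lemma}

\begin{proof}
Take a loose chart $U$ whose closure is a ball disjoint from $A'$. After a contact isotopy which preserves $\mu$ and is supported near it, $\overline U$ misses the endpoint of $\beta$. Since $\mu\cup A'$ has codimension at least $3$, there is a smooth isotopy of $\beta$ in its complement, fixed near the endpoints, which moves $\beta$ off $\overline U$. The arc is subcritical. By the $C^0$-dense $h$-principle for subcritical isotropic embeddings \cite{hbook}, the isotopy can be replaced by one through isotropic arcs. Extend it to a contact isotopy supported away from $\mu\cup A'$, and pull $U$ back by the time-one map.
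\end{proof}

\section{Slides}\label{sec:slides}

Handle slides over a contact surgery are described in \cite{DG} for $n=1$ and in \cite{CM} in general. We derive the form we need, in which $\Lambda$ appears as a point of the front space.

Fix a unit vector $a\in\R^{n+1}$, which we regard as pointing upwards. A curve $(\vartheta,\rho,t)$ with $dt=\rho\,d\vartheta$ sweeps out a rotationally symmetric Legendrian in $J$, namely
\[
\theta=a\cos\vartheta+v\sin\vartheta,\qquad p=\rho\,(-a\sin\vartheta+v\cos\vartheta),
\]
where $v$ ranges over the unit sphere of $a^\perp$. For $\rho\geq0$, the twist $\tau$ adds $\phi(\rho)$ to $\vartheta$ and $\kappa(\rho)$ to $t$. Let $H=\{\theta=a,\ t=10\}$. Its front is the horizontal hyperplane at height $10$.

\begin{lemma}\label{lem:lobe}
The front of $\tau(H)$ is obtained by rotating an embedded arc about the axis $\R a$. The arc comes in horizontally from infinity and has exactly one cusp, where the outgoing branch lies below the incoming one. It first meets the axis at its endpoint, which is below the origin.
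\end{lemma}

So the front is a hyperplane with a hole, joined along a cusp edge to a sphere with a hole which surrounds the origin.

\begin{proof}
For $\rho\geq1$ the arc is horizontal. For $\rho<1$ use $\vartheta=\phi(\rho)\in(0,\pi]$ as parameter. In horizontal and vertical coordinates the velocity of the front is
\[
R\cdot(\cos\vartheta,-\sin\vartheta),\qquad R=t+\frac{d\rho}{d\vartheta}=10+\kappa(\rho)+\frac1{\phi'(\rho)}.
\]
By convexity, $R$ has negative derivative in $\rho$ on $(0,1)$. It is positive at $\rho=0$ and tends to $-\infty$ as $\rho\to1$. Hence there is exactly one cusp, at some angle $\vartheta_*$. There $|\phi'|\leq1/10$, so $\vartheta_*\leq1/10$.

Before the cusp the arc moves inwards and upwards. On $[\vartheta_*,\pi/2]$ it moves outwards and downwards with a steeper slope, so it stays below the earlier part. At $\pi/2$ its height is negative. It then moves inwards and downwards, and reaches the axis at $\vartheta=\pi$.
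\end{proof}

\begin{definition}\label{def:slide}
Let $A\sse Y\sm\Lambda$ be a closed Legendrian. Suppose that over a large ball about the origin, the front of $A\cap J$ is the graph of a single function $w$ on $a^\perp$, cooriented upwards. Suppose also that $|w|\leq10$, $|dw|\leq1$, and $w=-10$ on the disk of radius $100$. For $|c|\leq 10$ let $A^c$ be obtained by raising $w$ to the value $c$ on this disk, keeping the same bounds and making no change near the boundary of the ball. The \emph{upward slide} of $A$ is obtained from $A^{10}$ by applying $\tau$ to this sheet. A \emph{downward slide} is the same move with all coorientations reversed.
\end{definition}

The bounds ensure that $|p|>1$ away from the flat part of the graph, so only that part is twisted.

\begin{lemma}\label{lem:slides}
A slide is realized by a Legendrian isotopy in $Y_+(\Lambda)$ supported in $J'$. Conversely, two closed Legendrians in $Y\sm\Lambda$ which are isotopic in $Y_+(\Lambda)$ are related by slides and isotopies in $Y\sm\Lambda$.
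\end{lemma}

\begin{proof}
Regard the graphs of Definition \ref{def:slide} as an isotopy in $J'$. The gluing map $e$ fixes the graph at height $-10$ and applies $\tau$ to the graph at height $10$. This realizes the upward slide.

Next change coordinates on $J'$ by $\tau$. The gluing map becomes the identity above the core and $\tau^{-1}$ below it, and $K$ becomes $Z^{\kappa(0)}$. The coorientation reversal $(\theta,p,t)\mapsto(-\theta,p,-t)$ conjugates $\tau$ to $\tau^{-1}$. So lowering a graph from height $10$ to height $-10$ in these coordinates realizes the downward slide.

For the converse, a generic isotopy meets $K$ at finitely many times, each time at a single point. At that point the Lagrangian projections of the two Legendrians are transverse, and the contact form is nonzero on the velocity. Suppose it is positive. Then over a small ball about the origin, the front in $J'$ is a single smooth sheet which crosses the origin in the direction of its coorientation. Flatten this sheet and dilate. These operations preserve disjointness from $K$ just before and just after the crossing, and they turn the crossing into the isotopy of the first paragraph.

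If the form is negative, argue in the second system of coordinates. There we translate $t$ so that $K$ is the zero section, flatten and dilate, and translate back. This gives a downward slide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unknot}]
Call an arc in the $(\vartheta,\rho)$-plane \emph{admissible} if it is embedded, runs from $(0,0)$ to $(\pi,0)$, has interior in $\{\rho>0,\ |\vartheta|<\pi\}$, and extends smoothly by point reflection at both ends. Such an arc has $\int\rho\,d\vartheta>0$. We may therefore lift it so that $t$ is negative at the start and positive at the end. The lift sweeps out an embedded Legendrian sphere disjoint from $Z$. Admissible arcs form a connected space, so all these spheres are isotopic in $J\sm Z$.

The arc $\rho=\sin\vartheta$ gives the $1$-jet of the height function $-\cos\vartheta$. Every tilted push-off is isotopic to this one in $J\sm Z$. To see this, move $h^{-1}(0)$ to the equator by a diffeotopy, with matching signs on the two sides, and then interpolate linearly. It therefore suffices to find one admissible arc which gives a standard unknot.

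Choose $\rho_0>1$ and $g:[0,\rho_0]\to[0,\pi/2)$ with $\int g=2$, which is zero on $[0,1]$ and positive on $(1,\rho_0)$. We take $g$ smooth on $[0,\rho_0)$, with $g^2$ smooth and vanishing to first order at $\rho_0$. Consider the curve which goes out along $\vartheta=-g(\rho)$ and returns along $\vartheta=g(\rho)$, with $t$ running from $-2$ to $2$. It sweeps out a sphere $E\sse J'\sm C'$.

Use geodesic polar coordinates on the hemisphere about $a$, followed by the Legendre transform. In the resulting Darboux chart, the front of $E$ consists of the two graphs $\pm\int_\rho^{\rho_0}g$, which meet in a cusp edge. This is a flying saucer, so $E$ is a standard unknot in $J'\sse Y_+(\Lambda)$.

In $J$ this sphere is $e(E)$, whose curve goes out along $\vartheta=-g$ and returns along $\vartheta=g+\phi$. After we push the outgoing branch slightly into $\{\vartheta<0\}$, the curve is admissible.
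\end{proof}

\section{A criterion for tightness}\label{sec:tight}

Let $\Lambda\sse S^*M$ be a Legendrian sphere, and let $F$ be a simple sheaf with $SS(F)=\Lambda$ and $\Hom(F,F)\cong k$. Call a closed Legendrian $A\sse S^*M\sm\Lambda$ \emph{good} if there is a simple sheaf $G$ with
\[
SS(G)=A,\qquad \Hom(F,G)=0.
\]
By (S1) this property is invariant under isotopy in the complement of $\Lambda$.

\begin{lemma}\label{lem:good}
A slide of a good Legendrian is good.
\end{lemma}

\begin{proof}
Verdier duality reverses coorientations and exchanges the two arguments of $\Hom$. By (S2) it thus suffices to treat an upward slide.

Let $\Lambda^t$ be the Reeb push-off of $\Lambda$ in $J$, and let $F^t$ be the corresponding sheaf. The Legendrians $A^{10}$ and $\Lambda^{10}$ meet at a single point $x_0$, where their fronts in $J$ are a hyperplane and a sphere tangent to it from below. Apply a contact isotopy of $S^*M$ to the whole picture, so that the front projections of $J$ and of $S^*M$ agree near $x_0$. By general position we may also assume that no other point of $A^{10}\cup\Lambda\cup\Lambda^{10}$ lies in the fiber of $S^*M$ through $x_0$. Then there is a box $O\sse M$ over which these Legendrians consist of just the two tangent sheets. In particular $F$ is constant on $O$.

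Push the sheet of $A^{10}$ slightly down near $x_0$ to get $A_0$, and slightly up to get $A_2$. Let $V_0,V_1,V_2\sse O$ be the open regions below the sheets of $A_0,\Lambda^{10},A_2$ respectively. Then $V_0$ and $V_1$ are contained in $V_2$. The set $P=V_2\sm V_0$ is a half-open lens with compact closure in $O$, so $\Gamma(O,k_P)=0$. The set $P\cap V_1=V_1\sm V_0$ is contractible and closed in $V_1$.

The link $A_0\cup\Lambda^{10}$ is isotopic to $A\cup\Lambda$: first expand the origin to the sphere of radius $10$, and then raise the graph. By (S1) there is a simple sheaf $G_0$ with $SS(G_0)=A_0$ and $\Hom(F^{10},G_0)=0$. Moving its sheet upwards in $O$ by a diffeotopy gives a simple sheaf $G_2$ with $SS(G_2)=A_2$.

For a sheaf $X$ on $O$, let $\overline X$ be the cone of the natural map from the constant sheaf with stalk $\Gamma(O,X)$ to $X$. This is an exact functor. A sheaf on $O$ with singular support in the upward conormal of $\partial V_i$ is a representation of the $A_2$ quiver. It is therefore a sum of shifts of $k_O$, $k_{V_i}$ and $k_{O\sm V_i}$. By simplicity, after shifting $F$ and $G$ we have
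\[
\overline{F^{10}}\cong k_{V_1},\qquad \overline{G_2}\cong k_{V_2}.
\]
Checking on the same summands gives an exact triangle $G_0\to G_2\to k_P$, whose second map factors on $O$ through $\overline{G_2}$. Consequently
\[
\Hom(F^{10},G_2)\cong\Hom(F^{10},k_P)\cong\Gamma(V_1,k_P)\cong k.
\]

Let $u:F^{10}\to G_2$ be a generator, and let $X$ be its cone. Then $X$ is simple along $A_2\cup\Lambda^{10}$. Since $\Hom(F^{10},F^{10})\cong k$, we have $\Hom(F^{10},X)=0$. The push-offs $\Lambda^t$ miss $SS(X)$ for $0\leq t<10$, so (S3) gives $\Hom(F,X)=0$.

The map $\overline u:k_{V_1}\to k_{V_2}$ is nonzero, because its composite with $k_{V_2}\to k_P$ is nonzero. Hence it is a nonzero multiple of the inclusion, and $\overline X\cong k_\Sigma$, where $\Sigma=V_2\sm V_1$ is the slab between the two sheets. As $\Hom(k_\Sigma,k_O)=0$, the sheaf $X|_O$ is the direct sum of $k_\Sigma$ and a constant sheaf.

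Now open a small hole in the slab near $x_0$, so that its two faces meet along a cusp edge. Call the resulting half-open region $\Sigma'$. Replacing the summand $k_\Sigma$ by $k_{\Sigma'}$ gives a simple sheaf $G'$; see \cite[Example 5.3.4]{KS} for the cusp. We pass from $\Sigma$ to $\Sigma'$ by raising the lower face and lowering the upper one. Each step changes the sheaf by the constant sheaf on a half-open lens, which has no sections. Since $F$ is constant on $O$, it follows that $\Hom(F,G')\cong\Hom(F,X)=0$.

Finally, make all these modifications rotationally symmetric in $J$. The front of $SS(G')$ in $J$ then has the shape described in Lemma \ref{lem:lobe}. Two such arcs are related by a diffeotopy of the half-plane fixing the origin. So $SS(G')$ is isotopic to the upward slide of $A$ in the complement of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheaf}]
Let $A$ be a flying saucer over a ball in $M$ on which $F$ vanishes. The constant sheaf on the half-open region inside the saucer shows that $A$ is good. By (L2) there is a formally isotopic Legendrian $A'$ over the same ball which has a zig-zag slice.

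If $S^{2n+1}_+(\Lambda)$ were overtwisted, $A$ and $A'$ would be isotopic in it, by (L1), (L2) and (L3). A generic isotopy misses the point $S^{2n+1}\sm\R^{2n+1}$. Lemmas \ref{lem:slides} and \ref{lem:good} would then show that $A'$ is good. But $A'$ is not the singular support of any sheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Generically the filling $L$ misses a closed radius of the ball, so it lies in the symplectization of $\R^{2n+1}_\std$. Its Maslov class vanishes because $H^1(L;\mathbb Z)=0$. Apply (S4) with $k=\Q$, and then Proposition \ref{prop:sheaf}.
\end{proof}

\section{A criterion for overtwistedness}\label{sec:ot}

We begin with the slice which realizes the 2-out-of-6 diagram of the introduction. A \emph{meridian} of $\Lambda$ is a Legendrian in $J$ whose front is a flying saucer with the origin inside it.

\begin{lemma}\label{lem:meridian}
A meridian of $\Lambda$ is loose in $J'\sse Y_+(\Lambda)$.
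\end{lemma}

\begin{proof}
Make the saucer large and rotationally symmetric, with its lower sheet in the position of Definition \ref{def:slide}. Perform the upward slide on that sheet. By Lemma \ref{lem:lobe}, the new front is obtained by rotating an embedded arc. Starting on the axis, this arc runs outwards along the upper sheet. At the rim it passes through a cusp to the lower sheet, and runs inwards. It then passes through a second cusp to the sphere around the origin.

At both cusps the outgoing branch lies below the incoming one. So a thin neighborhood, in the half-plane, of a subarc containing both cusps is a zig-zag slice. It lies away from the projection of the core. The claim follows from (L1) and Lemma \ref{lem:slides}.
\end{proof}

We now show that a clasp lets us split off a meridian from a tilted push-off.

\begin{proof}[Proof of Proposition \ref{prop:loose}]
Work in the coordinates of the clasp, and let $B=\{|x|,|y|,|z|\leq100\}$. The contact vector field $\partial_{x_1}$ has Hamiltonian $-y_1$. The functions $(y_1,x_2,\dots,x_n)$ are coordinates on $W$, and $(y_1,\dots,y_n)$ are coordinates on $Q$. Choose round closed disks $D_W\sse W$ and $D_Q\sse Q$, centered at the origins of these coordinates, whose interiors cover $\Lambda\cap B$.

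By the disk theorem, a diffeotopy of $\Lambda$ carries $D_W$ and $D_Q$ to two small disks centered on the equator, with $\{y_1<0\}$ going to the northern half of each. Here we use $n\geq 2$: reflection in the second coordinate corrects the orientation of either disk without changing $y_1$. Hence $-y_1$ extends from $D_W\cup D_Q$ to a function $h:\Lambda\to\R$ whose zero set is regular and isotopic to the equator.

Choose a contact Hamiltonian on $Y$ which equals $-y_1$ on $B$ and $h$ on $\Lambda$. For small $\e>0$, the image $A$ of $\Lambda$ under its time-$\e$ flow is a tilted push-off. In the region $\{|x|,|y|,|z|\leq 50\}$ it is the translate of $W\cup Q$ by $\e\partial_{x_1}$. There it consists of two pieces: the Legendrian with front
\[
z^2=\chi(x)^3,\qquad \chi=x_1-\e,
\]
and the fiber over $q'=q+\e\partial_{x_1}$. We regard $q$ and $q'$ also as points of the $x_1$-axis in $\R^n$.

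We will deform $\chi$ with support in $\{|x|\leq5\}$. Such a deformation gives a Legendrian isotopy of $A$ in $Y\sm\Lambda$ as long as the following conditions hold:
\begin{itemize}
\item[--] $0$ is a regular value of $\chi$;
\item[--] $\chi\leq x_1-\e$ wherever $\chi\geq0$, so that the front misses that of $W$;
\item[--] $\chi>0$ at $q$ and $q'$, so that the Legendrian misses both fibers;
\item[--] the slopes of the front are less than $50$ over $\{|x|\leq5\}$.
\end{itemize}

First consider only the region $\{\chi\geq0\}$, which is initially a half-space. Let $R'$ be obtained from it by pushing the boundary inwards near the $x_1$-axis, until the boundary crosses the axis between $q$ and $q'$. Let $D$ be a small ball about $q$ disjoint from $R'$, and let $\beta$ be the segment of the axis joining $D$ to $R'$. We can shrink the half-space to the union of $R'$, $D$ and a thin tube around $\beta$. This can be done with support in $\{|x|<3\}$, keeping $q$ and $q'$ in the interior. It is induced by a deformation of $\chi$ which satisfies the first three conditions.

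For the last condition, choose $b:\R^n\to[0,1]$ with $|db|\leq1$, equal to $1$ for $|x|\leq3$ and to $0$ for $|x|\geq5$. Before shrinking the half-space, multiply $\chi$ by $1-(1-\lambda)b$, and let $\lambda$ decrease from $1$ to a small positive number. During this step the slopes over $\{|x|\leq5\}$ are at most $\frac32\sqrt5\cdot6<50$. During the shrinking, the slopes over $\{|x|\leq3\}$ are now multiplied by $\lambda^{3/2}$, so they are small.

Let $\mu$ be the flying saucer over $D$, and let $A'$ be the Legendrian corresponding to $R'$ alone. Regard $\beta$ as an isotropic arc in $\{y=z=0\}$ joining their cusp edges. We may make the tube as thin and flat as we like. Thus $A$ is isotopic in $Y\sm\Lambda$ to Legendrians which agree with $A'\cup\mu$ outside an arbitrarily small neighborhood of $\beta$.

Choose the neighborhood $J$ of $\Lambda$ to be disjoint from $A'$. By uniqueness of Legendrian neighborhoods, we may assume that its front projection agrees with that of the clasp near the point $\{y=0\}$ of $Q$. The saucer $\mu$ encloses $q$ and not $q'$. It can therefore be shrunk towards this point in the complement of $\Lambda\cup A'$, and then it is a meridian. By Lemma \ref{lem:meridian}, $\mu$ is loose in $Y_+(\Lambda)\sm A'$. By Lemma \ref{lem:arc} it has a loose chart whose closure misses $A'\cup\beta$. Once the tube is thin enough, this is a loose chart for a Legendrian isotopic to $A$.
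\end{proof}

\begin{remark}\label{rmk:three}
For $n=1$, a tilted push-off is the $1$-jet of a function with exactly two zeros, at which the derivatives have opposite signs. The extension of $-y_1$ in the proof then exists for only one of the two relative orientations of the strands $W$ and $Q$. For $n\geq2$ this restriction disappears.
\end{remark}

It remains to construct fillable spheres with a clasp. We use band sums of the Hopf link, which also appear in \cite{BST}.

\begin{proof}[Proof of Proposition \ref{prop:fill}]
Let $Z$ be a standard unknot and $\mu$ a meridian of it. In the front space of a neighborhood $J$ of $Z$, choose a box around a radius of the saucer, containing the origin and a piece of the rim. A diffeomorphism preserving vertical lines identifies this box with $\R^{n+1}$, the saucer with $\{z^2=x_1^3\}$, and the origin with $q$. So the upward covectors over the box form a clasp $U$ for the link $Z\cup\mu$.

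This link is the Legendrian Hopf link. That is, it is isotopic to the union of $Z$ and a small Reeb push-off $Z^\delta$. In the symplectization of $J$, with Liouville form $e^r(dt-p\cdot d\theta)$, consider $S^n\times\gamma$. Here $p=0$, and $\gamma$ is a properly embedded curve in the $(r,t)$-plane whose ends are the rays $\{t=0\}$ and $\{t=\delta\}$ with $r\gg0$. This is a Lagrangian cylinder filling $Z\cup Z^\delta$.

Let $\gamma$ run from $t=0$ to $t=2\delta$ at one value of $r$, and back to $t=\delta$ at a suitable larger value. We can then arrange that $\int_\gamma e^r\,dt=0$. So the Liouville form has a primitive on the cylinder which vanishes on both ends. Appending the trace of the isotopy gives a filling of $Z\cup\mu$ with the same property.

Join $Z$ to $\mu$ by an isotropic arc which misses $\overline U$, starting at a downward covector of $Z$. Perform ambient Legendrian $0$-surgery along this arc \cite{DR}. The result is a Legendrian sphere for which $U$ is still a clasp. The surgery comes with an exact Lagrangian cobordism consisting of one $1$-handle. Since the primitive on the cylinder takes the same value on both ends, the concatenation is an exact filling of the sphere.

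The surgery depends on a path of Lagrangian subspaces in the symplectic normal bundle of the arc. Changing this path by a loop in $U(n-1)/O(n-1)$ changes the Maslov number of the loop through the handle by any desired integer, since $n\geq2$. Choose this number to be zero. The filling is then orientable, and so it is the complement of a ball in $S^1\times S^n$.

Finally, place this sphere and its filling in a small half-ball at the boundary of $B^{2n+2}$, away from $L$. Join the sphere to $\partial L$ by one more ambient $0$-surgery, away from the clasp. The resulting sphere has a clasp and is filled by the boundary connected sum of the two fillings, which is $L\#(S^1\times S^n)$.
\end{proof}

\end{document}
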